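# A short proof of the decomposition theorem for Petri sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guttenberg, Raskin and Esparza proved that, relative to a Petri set $X$, every semilinear set can be partitioned into full linear sets on each of which $X$ is empty, everything, or irreducible. They also proved that the partition is computable when $X$ is the reachability set of a vector addition system (VAS). We give a short proof of both statements. Existence is a single induction. For computability, we reduce reducibility to a finite test over the orderings of a basis. The only result about VAS that we import is the classical Kosaraju–Lambert–Mayr (KLM) decomposition.

## 1. The theorem

We use the definitions of [GRE23]. A *periodic set* is a submonoid $P$ of $(\mathbb N^n,+)$, and $F^*$ is the monoid generated by $F$. Put

$$\operatorname{Fill}(P)=(P-P)\cap\overline{\mathbb Q_{\ge0}P},$$

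$$\operatorname{dir}(P)=\{v\in\mathbb Q^n: x+\mathbb N\mu v\subseteq P\text{ for some }x\text{ and some integer }\mu\ge1\}.$$

- A set is *definable* if it is first-order definable in $(\mathbb Q,+,\ge)$.
- $P$ is *smooth* if $\operatorname{dir}(P)$ is definable and every infinite sequence in $P$ has an infinite subsequence $(p_i)$ with $p_{i'}-p_i\in\operatorname{dir}(P)$ for all $i\le i'$.
- $X\subseteq\mathbb N^n$ is a *Petri set* if, for every semilinear $S$, the set $X\cap S$ is a finite union of sets $b+P$ with $b\in\mathbb N^n$ and $P$ smooth.
- A linear set $b+P$ is *full* if $P$ is the intersection of a finitely generated cone and a lattice.
- A nonempty set $Y$ has *hybridization* $b+\operatorname{Fill}(P)$, where $b\in\mathbb N^n$ and $P$ is smooth, if $Y+P\subseteq Y\subseteq b+\operatorname{Fill}(P)$. It is then *reducible* if it contains a translate of $\operatorname{Fill}(P)$, and *irreducible* otherwise.

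A VAS is a finite set of *actions* in $\mathbb Z^n$. Its reachability set consists of the vectors obtained from a given initial configuration by adding actions without leaving $\mathbb N^n$.

**Theorem 1** ([GRE23, Theorem 1.1]). *Let $X$ be a Petri set and $S$ a semilinear set. There is a finite partition of $S$ into full linear sets $S_i$ such that, for each $i$, either $X\cap S_i=\emptyset$, or $S_i\subseteq X$, or $X\cap S_i$ is irreducible with hybridization $S_i$. If $X$ is the reachability set of a given VAS, the partition is computable.*

Our algorithm also reports which case holds for each part.

### Previous work

Hauschildt [Hau90] proved that semilinearity of VAS reachability sets is decidable. Leroux [Ler13] proved that reachability sets are Petri sets in the above sense, and that their semilinear subsets are flatable.

The proof of Theorem 1 in [GRE23] builds on both works. It develops an intersection theory for smooth sets and a notion of weak hybridization, and then refines the partition in three stages. Besides KLM, its algorithm relies on:

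- Hauschildt's thesis, to compute cones of directions;
- Leroux's theory of complete extractions, to decide reducibility by two semi-algorithms;
- Leroux's flatability theorem, to find a translate inside a reducible set.

Guttenberg, Czerwiński and Lasota [GCL25] later recast the framework in terms of asymptotic overapproximations. Using a generalized KLM construction, they extend it to nested zero tests and obtain Ackermannian bounds for semilinearity and related problems. We do not address those extensions.

### What is new

The contribution is the proof, which uses none of the three results just listed.

1. **Existence** (Sections 2 and 3). We work only with linearly independent periods, and with a property that is trivially closed under intersection. Smoothness is obtained at the end by intersecting with one explicit set. This removes the intersection theory, weak hybridizations and the staged refinement.
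2. **Reducibility** (Section 4). On a suitably chosen part, reducibility is a finite condition on the partial sums of the periods. Sufficiency follows by sorting coordinates, and necessity by the pigeonhole principle. The proof also produces the translate.
3. **Directions** (Section 5). The cones needed for this test are read off the KLM decomposition, with complete proofs.

The scheme of recursing on lower-dimensional remainders is that of [GRE23]. Other borrowed ideas are credited where they occur.

## 2. Cells and thick sets

A *cell of dimension $d$* is a set $C=c+Q$, where $c\in\mathbb N^n$ and $Q=\{q_1,\dots,q_d\}^*$ for linearly independent $q_i\in\mathbb N^n$. Cells are full linear sets. Put $Q^\circ=\mathbb N_{>0}q_1+\dots+\mathbb N_{>0}q_d$.

Besides the lemmas of Dickson and Higman and Euler's theorem on circuits, we use three standard facts.

- **(F1)** The semilinear sets are, effectively, the sets definable in Presburger arithmetic, which is decidable [GS66].
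- **(F2)** Every semilinear set is a finite disjoint union of cells [Ito69, ES69]. By (F1), such a partition can be found by search. Hence we can partition a semilinear set into cells that *respect* finitely many given semilinear sets, meaning that each cell is contained in or disjoint from each of them.
- **(F3)** By quantifier elimination, every definable set is, effectively, a Boolean combination of half-spaces $\ell(x)\ge0$, with $\ell$ an integer linear form.

In the next two lemmas, fix $Q$ as above with $d\ge1$, and let $V$ be its linear span. Call a set $T$ *thick* if for all $z\in Q-Q$ and $w\in Q^\circ$ we have $z+Nw\in T$ for all large integers $N$. This is the ray condition of [GCL25]. Clearly, a finite intersection of thick sets is thick.

**Lemma 2.** *Let $P\subseteq V$ be periodic with $Q\subseteq\operatorname{Fill}(P)$. For all $z\in P-P$ and $w\in Q^\circ$, we have $z+Nw\in P$ for all large $N$. In particular, $P$ is thick.*

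*Proof.* Approximate $q_1,\dots,q_d$ by vectors $p_1,\dots,p_d\in\mathbb Q_{\ge0}P$ so closely that these form a basis of $V$ in which $w$ still has positive coordinates. Rescale so that $p_i\in P$.

The lattice $\Lambda=\sum_i\mathbb Zp_i$ has finite index in $P-P$. The image of $P$ in the finite group $(P-P)/\Lambda$ is a generating submonoid, so it is the whole group. Thus some finite $E\subseteq P$ meets every coset.

For large $N$, all the vectors $z+Nw-e$ with $e\in E$ have positive coordinates in the basis $(p_i)$. One of them lies in $\Lambda$, hence in $P$. So $z+Nw\in P$. ∎

**Lemma 3.** *Every thick periodic set $T$ contains a smooth set $P$ with $\operatorname{Fill}(P)=Q$.*

*Proof.* The set

$$W=\Big\{\sum_i t_iq_i:\ t\in\mathbb N^d,\ t_i\le t_j^2\text{ for all }i,j\Big\}$$

is periodic and thick. (An exponential variant of $W$ appears in the appendix of [GRE23].) So $P=T\cap W\subseteq Q$ is periodic and thick. Writing $z=(z+Nw)-Nw$ gives $P-P=Q-Q$. Also $Q^\circ\subseteq\mathbb Q_{\ge0}P$. Hence $\operatorname{Fill}(P)=Q$.

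In $W$, a bound on one coordinate $t_j$ bounds all coordinates. So $\operatorname{dir}(P)$ consists exactly of $0$ and the vectors of $V$ with all coordinates positive, and is definable. For the same reason, every infinite sequence in $P$ has a subsequence that is either constant or strictly increasing in all coordinates. So $P$ is smooth. ∎

## 3. Existence of the partition

A *piece* is a nonempty set $Y$, together with a periodic set $P$ and a semilinear set $L$, such that

$$Y+P\subseteq Y\subseteq L\subseteq b+\operatorname{Fill}(P)\qquad\text{for some }b\in\mathbb Z^n.\tag{1}$$

If $P$ is smooth, then $Y=b+P$ is a piece with $L=b+\operatorname{Fill}(P)$. Only the semilinearity of $L$ needs checking. We have $\mathbb Q_{\ge0}P\subseteq\operatorname{dir}(P)\subseteq\overline{\mathbb Q_{\ge0}P}$, the second inclusion because $(x+N\mu v)/(N\mu)\to v$. So $\overline{\mathbb Q_{\ge0}P}$ is the closure of a definable set, and is itself definable. As $P-P$ is a finitely generated group, $L$ is semilinear by (F3) and (F1).

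Thus, if $X$ is a Petri set, then $X\cap S$ is a finite union of pieces for every cell $S$. This is the only property of $X$ used in this section.

By (F2) we may assume that $S$ is a cell. We induct on its dimension $d$. For $d=0$, $S$ is a point and there is nothing to prove. Let $d\ge1$, and let $V$ be the span of the periods of $S$.

**Step 1: cut into cells.** Write $X\cap S=Y_1\cup\dots\cup Y_r$ with pieces $(Y_j,P_j,L_j)$. Since $Y_j+P_j\subseteq S$, we have $P_j\subseteq V$. Partition $S$ into cells respecting $L_1,\dots,L_r$. Their periods lie in $V$, so they have dimension at most $d$. Cells of smaller dimension are handled by induction. Apply Steps 2 and 3 to each remaining cell $C=c+Q$, whose periods span $V$.

**Step 2: the hybridization.** Let $J=\{j: C\subseteq L_j\}$. Then

$$X\cap C=\bigcup_{j\in J}(Y_j\cap C).$$

If $J=\emptyset$, output $C$, which is disjoint from $X$.

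Otherwise let $j\in J$, and let $b_j$ be as in (1). For $q\in Q$, the vectors $c-b_j+Nq$ lie in $\operatorname{Fill}(P_j)$ for all $N$. Taking a difference gives $q\in P_j-P_j$, and dividing by $N$ gives $q\in\overline{\mathbb Q_{\ge0}P_j}$. So $Q\subseteq\operatorname{Fill}(P_j)$, and Lemma 2 shows that $P_j$ is thick. Since $L_j-L_j\subseteq P_j-P_j$, it also shows:

$$\text{if } y\in Y_j,\ z\in C,\ w\in Q^\circ,\ \text{ then } z-y+Nw\in P_j\text{ for all large }N.\tag{2}$$

For such $N$ we have $z+Nw\in Y_j$, so $X\cap C\neq\emptyset$.

Lemma 3 gives a smooth $P\subseteq\bigcap_{j\in J}P_j$ with $\operatorname{Fill}(P)=Q$. Adding $P$ preserves $C$ and each $Y_j$ with $j\in J$. Hence $X\cap C$ has hybridization $C$.

**Step 3: remove a translate.** If $X\cap C$ is irreducible, output $C$. Otherwise $x+Q\subseteq X\cap C$ for some $x=c+\sum_i k_iq_i\in C$. Output $x+Q$. Classify the remaining points $c+\sum_i t_iq_i$ of $C$ by the least $i$ with $t_i<k_i$ and by the value of this $t_i$. This partitions them into finitely many cells of dimension $d-1$, which are handled by induction.

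This proves the first assertion of Theorem 1. ∎

## 4. Computing the partition

Section 5 proves the following.

**Proposition 4.** *Let $X$ be the reachability set of a VAS and $S$ a cell. Then $X\cap S$ is a finite union of pieces $(Y,P,L)$, each with a definable set $K\subseteq\mathbb Q^n$ such that:*

- **(K1)** *for every finite $F\subseteq K$, one can compute $y$ and an integer $\mu\ge1$ with $y+\mu F^*\subseteq Y$;*
- **(K2)** *every infinite sequence $y_1,y_2,\dots$ in $Y$ has indices $i<i'$ with $y_{i'}-y_i\in K$.*

*From the VAS and $S$ one can compute the list of pieces, each given by $L$, a formula for $K$, an algorithm enumerating $P$, and the algorithm in (K1).*

With these pieces, the case $d=0$ and Steps 1 and 2 are effective. It remains to decide reducibility in Step 3 and to find $x$.

We make one change to Step 1. Write each $K_j$ as in (F3), and require the cells also to respect the sets $\{x\in\mathbb N^n:\ell(x)\ge0\}$ for all forms $\ell$ that occur.

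Let $C=c+Q$ be such a cell. If $\ell\ge0$ on $C$, then all $\ell(q_i)\ge0$. If $\ell<0$ on $C$, then all $\ell(q_i)\le0$. In both cases the sign of $\ell(\sum_i t_iq_i)$, for $t\in\mathbb N^d$, depends only on the support of $t$. Therefore:

$$\text{whether }\textstyle\sum_i t_iq_i\in K_j\text{ depends only on the support of }t\in\mathbb N^d.\tag{3}$$

Now let $C$ and $J$ be as in Step 2. For a permutation $\pi$ of $\{1,\dots,d\}$, put

$$F_\pi=\{q_{\pi(1)}+\dots+q_{\pi(i)}:1\le i\le d\}.$$

**Lemma 5 (permutation test).** *The set $X\cap C$ contains a translate of $Q$ if and only if for every permutation $\pi$ there is $j\in J$ with $F_\pi\subseteq K_j$. In that case a translate can be computed.*

*Proof.* ($\Rightarrow$) By symmetry, let $\pi$ be the identity. Write $\exists^\infty$ for "there are infinitely many natural numbers". By assumption,

$$\exists^\infty t_d\ \cdots\ \exists^\infty t_1\quad\bigvee_{j\in J}\Big(c+\sum_i t_iq_i\in Y_j\Big).$$

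By the pigeonhole principle, $\exists^\infty$ distributes over finite disjunctions. So the formula holds for a single $j\in J$.

Given $i$, fix values of $t_d,\dots,t_{i+1}$ witnessing the outer quantifiers. The inner quantifiers give points of $Y_j$ with these last coordinates and with $t_1,\dots,t_i$ all arbitrarily large. So $Y_j\cap C$ contains a sequence that is strictly increasing in $t_1,\dots,t_i$ and constant in the other coordinates. By (K2) and (3), $q_1+\dots+q_i\in K_j$. As $i$ was arbitrary, $F_\pi\subseteq K_j$.

($\Leftarrow$) Let $w=q_1+\dots+q_d$. Fix $\pi$, choose $j$ with $F_\pi\subseteq K_j$, and use (K1) to get $y+\mu F_\pi^*\subseteq Y_j$. Reducing coefficients modulo $\mu$ gives a finite $E\subseteq Q$ with $F_\pi^*=E+\mu F_\pi^*$. By (2), for all large $N$,

$$c+E-y+Nw\subseteq P_j.\tag{4}$$

For any $N$ satisfying (4),

$$c+Nw+F_\pi^*=(y+\mu F_\pi^*)+(c+E-y+Nw)\subseteq Y_j+P_j\subseteq X.$$

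Some $N$ satisfies (4) for all $\pi$ at once, and we find one by enumerating the sets $P_j$. Finally, $Q=\bigcup_\pi F_\pi^*$, because $\sum_i t_iq_i\in F_\pi^*$ whenever $t_{\pi(1)}\ge\dots\ge t_{\pi(d)}$. So $c+Nw+Q\subseteq X\cap C$. ∎

The test only evaluates quantifier-free formulas at finitely many vectors. So Step 3 is effective, and Theorem 1 follows from Proposition 4.

## 5. Proof of Proposition 4

### 5.1 The KLM decomposition

Consider a VAS of dimension $D$. For $x\in(\mathbb N\cup\{\omega\})^D$, let $\Omega(x)$ be the set of its $\omega$-coordinates. Write $x\sqsubseteq x'$ if $x$ and $x'$ agree outside $\Omega(x')$. Adding an integer to $\omega$ gives $\omega$.

A *KLM sequence* has the form

$$\xi=(x_0,G_0,x_0')\,a_1\,(x_1,G_1,x_1')\cdots a_k\,(x_k,G_k,x_k').$$

The $a_j$ are actions. Each $G_j$ is a finite strongly connected directed graph with vertices in $(\mathbb N\cup\{\omega\})^D$, and each of its edges has the form $p\xrightarrow{a}p+a$ for an action $a$. It has an input vertex $r_j\sqsupseteq x_j$ and an output vertex $r_j'\sqsupseteq x_j'$. All its vertices have the same set $\Omega_j$ of $\omega$-coordinates.

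A *run* of $\xi$ is an execution in $\mathbb N^D$ of the form

$$m_0\xrightarrow{\sigma_0}m_0'\xrightarrow{a_1}m_1\ \cdots\ \xrightarrow{a_k}m_k\xrightarrow{\sigma_k}m_k',$$

where $\sigma_j$ is a walk in $G_j$ from $r_j$ to $r_j'$, $m_j\sqsubseteq x_j$ and $m_j'\sqsubseteq x_j'$. Let $Y_\xi$ be the set of final configurations $m_k'$ of runs.

For a walk or multiset of edges $\theta$, let $\Delta(\theta)$ be the sum of its labels. For a walk, let $\#\theta$ be its multiset of edges, and $\|\theta\|$ the sum of the maximum norms of its labels.

Call nonnegative vectors $e_0,\dots,e_{k+1}$ *admissible* if

$$\operatorname{supp}e_j\subseteq\Omega(x_j)\quad\text{and}\quad\operatorname{supp}e_{j+1}\subseteq\Omega(x_j')\qquad(0\le j\le k).$$

A *flow* $h=(e_j,\varphi_j)$ consists of admissible integer vectors and $\mathbb N$-valued circulations $\varphi_j$ on $G_j$ with $e_{j+1}=e_j+\Delta(\varphi_j)$. Thus flows are the solutions of the usual homogeneous characteristic system. Put $\operatorname{end}(h)=e_{k+1}$. A flow is *positive* if each $\varphi_j$ is positive on all edges and all the support inclusions are equalities.

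The sequence $\xi$ is *perfect* if it has a run, has a positive flow, and has for each $j$:

- a closed walk $\alpha_j$ at $r_j$, executable from $x_j$, with $\Delta(\alpha_j)>0$ on $\Omega_j\setminus\Omega(x_j)$;
- a closed walk $\beta_j$ at $r_j'$, executable backwards from $x_j'$, with $\Delta(\beta_j)<0$ on $\Omega_j\setminus\Omega(x_j')$.

These witnesses can then be found by search.

**KLM theorem** ([May81, Kos82, Lam92]; we follow [Ler10, Section 3]). *Given a VAS, $s\in\mathbb N^D$ and $s'\in(\mathbb N\cup\{\omega\})^D$, one can compute finitely many perfect sequences $\xi$, each with $x_0=s$ and $x_k'\sqsubseteq s'$, such that $\bigcup_\xi Y_\xi$ is the set of configurations $m\sqsubseteq s'$ reachable from $s$.*

(The KLM algorithm refines an arbitrary sequence into perfect ones. It is started on the one-vertex graph with constraints $s$ and $s'$, so $s'$ may contain $\omega$.)

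Now let $X$ be the set reachable from $s\in\mathbb N^n$ with action set $A$, and let $S=c+\{q_1,\dots,q_d\}^*$. In dimension $D=2n$, take the actions $(a,0)$ for $a\in A$ and the *transfers* $(-q_i,q_i)$. Then $(c,y)$ is reachable from $(s,c)$ if and only if $y\in X\cap S$:

- If $y\in X\cap S$, first reach $(y,c)$ and then apply transfers.
- If $(c,y)$ is reached using the $i$-th transfer $t_i$ times, then $y=c+\sum_i t_iq_i\in S$. Deleting the transfers only raises the first $n$ counters, and leaves an execution from $s$ to $y$.

Apply the KLM theorem with source $(s,c)$ and target $(c,\omega,\dots,\omega)$. The first $n$ coordinates are constant on each $Y_\xi$ and can be dropped at the end. So it suffices to construct $P$, $L$ and $K$ for $Y=Y_\xi$, where $\xi$ is a fixed perfect sequence.

### 5.2 The sets $P$ and $L$

Along a walk in $G_j$, the counters outside $\Omega_j$ are recorded by the vertices. So closed walks have effect zero on those counters, and:

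$$\text{a walk }\theta\text{ starting at }p\text{ is executable from every }m\sqsubseteq p\text{ with }m\ge\|\theta\|\text{ on }\Omega_j.\tag{5}$$

Call a run *$B$-rich* if, for each $j$ and each list $p_1,\dots,p_l$ of $l\le B$ vertices of $G_j$, there are moments $\tau_1\le\dots\le\tau_l$ at which $\sigma_j$ is at $p_1,\dots,p_l$ respectively and all counters in $\Omega_j$ are at least $B$.

The next lemma is the classical iteration argument of [Kos82, Lam92], applied around an arbitrary run.

**Lemma 6.** *For every positive flow $h$ one can compute a positive multiple $\bar h$ with the following property. For every flow $g$ one can compute $N_0\ge 1$ such that*

$$Y+N\operatorname{end}(\bar h)+\operatorname{end}(g)\subseteq Y\qquad\text{for all }N\ge N_0.$$

*Moreover, $B$-rich runs exist for every $B$.*

*Proof.* Choose the multiple $\bar h=(e_j,\varphi_j)$ so large that, for each $j$, the circulation $\varphi_j-\#\alpha_j-\#\beta_j$ is positive on all edges, and the vectors

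$$f_j=e_j+\Delta(\alpha_j),\qquad f_j'=e_{j+1}-\Delta(\beta_j)$$

are positive on $\Omega_j$. They vanish outside $\Omega_j$.

Let $g=(u_j,\psi_j)$. Euler's theorem gives closed walks $\gamma_j,\gamma_j'$ at $r_j$ with $\#\gamma_j=\varphi_j-\#\alpha_j-\#\beta_j$ and $\#\gamma_j'=\#\gamma_j+\psi_j$. Note that $\Delta(\gamma_j)=f_j'-f_j$. Let $N_0$ exceed all of $\|\alpha_j\|,\|\beta_j\|,\|\gamma_j\|,\|\gamma_j'\|$.

Take any run and any $N\ge N_0$. Replace each $\sigma_j$ by

$$\alpha_j^N\ \gamma_j'\ \gamma_j^{N-1}\ \sigma_j\ \beta_j^N,$$

started from $m_j+u_j+Ne_j$. We check that every factor is executable.

- The copies of $\alpha_j$ start from $m_j+u_j+(N-i)e_j+if_j$, for $0\le i<N$. These vectors are at least $N$ on $\Omega(x_j)$ and at least $x_j$ elsewhere.
- The walk $\gamma_j'$ starts from $m_j+u_j+Nf_j$. The copies of $\gamma_j$ start from $m_j+u_{j+1}+(N-i)f_j+if_j'$, for $1\le i<N$. All these vectors are at least $N$ on $\Omega_j$, so (5) applies.
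- The walk $\sigma_j$ starts from $m_j+u_{j+1}+Nf_j'\ge m_j$.
- The copies of $\beta_j$ end in $m_j'+u_{j+1}+(N-i)f_j'+ie_{j+1}$, for $1\le i\le N$. These vectors are at least $N$ on $\Omega(x_j')$ and at least $x_j'$ elsewhere.

The new walk ends in $m_j'+u_{j+1}+Ne_{j+1}$. So the new walks join up, and by admissibility they form a run of $\xi$. Its final configuration has increased by $N\operatorname{end}(\bar h)+\operatorname{end}(g)$.

Each of the $N$ walks $\gamma_j',\gamma_j,\dots,\gamma_j$ visits every vertex of $G_j$, with all counters in $\Omega_j$ at least $N-N_0$. So the new run is $B$-rich once $N\ge B+N_0$. ∎

Let $P$ be the monoid generated by all the vectors $N\operatorname{end}(\bar h)+\operatorname{end}(g)$ of Lemma 6. It can be enumerated, and $Y+P\subseteq Y$.

Let $M$ be the set of ends of flows, which is effectively semilinear. We claim that $M\subseteq\operatorname{Fill}(P)$. Fix a positive flow $h$, and let $g$ be any flow. Lemma 6, applied to $g$ and to the zero flow, gives $\operatorname{end}(g)\in P-P$. Each flow $h+tg$ with $t\in\mathbb N$ is positive, so its end lies in $\mathbb Q_{\ge0}P$. Dividing by $t$ and letting $t\to\infty$ gives $\operatorname{end}(g)\in\overline{\mathbb Q_{\ge0}P}$, proving the claim.

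Associate with each run the tuple $(m_0,\#\sigma_0,m_1,\dots,m_k,\#\sigma_k,m_k')$. Fix one run, with tuple $\eta_0$ and final configuration $y_0$, and let $t$ be the largest entry of $\eta_0$. For the tuple $\eta$ of any run, $\eta-\eta_0$ satisfies all the conditions on a flow except nonnegativity. Hence $\eta-\eta_0+th$ is a flow. It follows that $Y\subseteq b+M$, where $b=y_0-t\operatorname{end}(h)$.

So (1) holds with $L=(b+M)\cap\mathbb N^D$.

### 5.3 The set $K$

A *pump* consists of admissible integer vectors $e_0,\dots,e_{k+1}$ and, for each $j$, a list $\theta_1,\dots,\theta_l$ of closed walks in $G_j$, based at arbitrary vertices, such that the partial sums

$$e_j+\Delta(\theta_1)+\dots+\Delta(\theta_i)\qquad(0\le i\le l)$$

are nonnegative and the last one equals $e_{j+1}$. Its *end* is $e_{k+1}$. Let $K$ be the set of nonnegative rational multiples of ends of pumps.

**Proof of (K1).** A pump can be multiplied by a natural number, by taking powers of its walks. So we can find, by search, an integer $\mu\ge1$ and a pump with end $\mu v$ for each $v\in F$. Let $B$ bound all list lengths $l$ and all norms $\|\theta_i\|$ in these pumps. Find a $B$-rich run by search, and let $y$ be its final configuration.

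Any of these pumps can be inserted into any $B$-rich run. Start $\sigma_j$ from $m_j+e_j$, and insert $\theta_1,\dots,\theta_l$ at moments that richness provides for their base vertices. Each old configuration is raised by a nonnegative partial sum. So the old steps remain executable, and the $\theta_i$ are executable by (5). The result is again a $B$-rich run of $\xi$, and its final configuration has increased by $\mu v$. Repeating this gives $y+\mu F^*\subseteq Y$.

**Proof of (K2).** We use Jančar's order on runs [Jan90]. Choose a run for each term of the sequence. Encode each $\sigma_j$ as a word of pairs (edge, configuration before that edge). Compare letters by equality of edges and by $\le$ on configurations.

By the lemmas of Dickson and Higman, there is a run and a later run, marked with hats, such that for all $j$ we have $m_j\le\hat m_j$, $m_j'\le\hat m_j'$, and the word of $\sigma_j$ embeds in that of $\hat\sigma_j$. If $\sigma_j$ has edges $t_1\cdots t_l$, the embedding gives

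$$\hat\sigma_j=\theta_0t_1\theta_1\cdots t_l\theta_l.$$

Each $\theta_i$ is closed, because $\sigma_j$ and $\hat\sigma_j$ are both walks from $r_j$ to $r_j'$. The partial sums $\hat m_j-m_j+\Delta(\theta_0)+\dots+\Delta(\theta_i)$ are the differences between matched configurations, and the last one is $\hat m_j'-m_j'$. So they are nonnegative. The vectors $e_j=\hat m_j-m_j$ and $e_{k+1}=\hat m_k'-m_k'$ are admissible, since both runs satisfy the constraints of $\xi$. We obtain a pump with end $\hat m_k'-m_k'$, as required.

**Definability of $K$.** We adapt the support argument used for continuous Petri nets [FH15, BH17]. Here a *cone* is a set closed under addition and under multiplication by $\mathbb Q_{\ge0}$.

**Lemma 7.** *Let $R$ be a reflexive relation on $\mathbb Q_{\ge0}^D$ that is a cone, and let $R^*$ be its transitive closure. Then $e\,R^*\,e'$ if and only if there are $f,f',u,u'$ with*

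$$e\,R^D f,\qquad f'R^D e',\qquad u\,R\,u',\qquad f'-f=u'-u,\qquad \operatorname{supp}u\subseteq\operatorname{supp}f\cap\operatorname{supp}f'.$$

*In particular, if $R$ is definable, then $R^*$ is effectively definable.*

*Proof.* If $u\,R\,u'$, $\varepsilon\ge0$ and $z\ge\varepsilon u$, then

$$z\ R\ z+\varepsilon(u'-u),\tag{6}$$

as we see by adding $(z-\varepsilon u,z-\varepsilon u)$ to $\varepsilon(u,u')$.

($\Leftarrow$) For large $N$, every point of the segment from $f$ to $f'$ is at least $u/N$. So (6) leads from $f$ to $f'$ in $N$ steps.

($\Rightarrow$) Let $e=z_0\,R\,z_1\cdots R\,z_l=e'$ and $I=\bigcup_i\operatorname{supp}z_i$. Start with $f=e$. While $\operatorname{supp}f\ne I$, take the least $i$ with $\operatorname{supp}z_i\not\subseteq\operatorname{supp}f$. Then $i\ge1$, and we can choose $0<\varepsilon\le1/(2D)$ with $f\ge2\varepsilon z_{i-1}$. Replace $f$ by $f+\varepsilon(z_i-z_{i-1})$. By (6) this is an $R$-step, and it enlarges the support to $\operatorname{supp}f\cup\operatorname{supp}z_i$.

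After at most $D$ rounds, $e\,R^Df$ and $\operatorname{supp}f=I$. The same argument for $R^{-1}$ gives $f'R^De'$ with $\operatorname{supp}f'=I$. All the chosen $\varepsilon$ sum to at most $1$, so $f'-f=\sum_i\lambda_i(z_i-z_{i-1})$ with every $\lambda_i\ge0$. Take $(u,u')=\sum_i\lambda_i(z_{i-1},z_i)$. ∎

For a vertex $p$ of $G_j$, let $Z_p$ be the set of nonnegative rational multiples of effects of closed walks at $p$. It is a cone, since such walks can be concatenated. By Euler's theorem, $Z_p$ is the set of all $\Delta(\varphi)$, where $\varphi$ is a nonnegative rational circulation whose support is empty or is a strongly connected subgraph containing $p$. So $Z_p$ is effectively definable.

The relation "$e'-e\in Z_p$" on $\mathbb Q_{\ge0}^D$ is therefore a reflexive definable cone. So is the composition $R_j$ of these relations over all vertices $p$ of $G_j$, in any fixed order, and $R_j$ contains each of them. Clearing denominators shows that

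$$K=\{e_{k+1}:\ e_0,\dots,e_{k+1}\in\mathbb Q_{\ge0}^D\text{ are admissible and }e_j\,R_j^*\,e_{j+1}\text{ for all }j\}.$$

By Lemma 7, $K$ is effectively definable. This completes the proofs of Proposition 4 and Theorem 1. ∎

## 6. Application to semilinearity

As in [GRE23], Hauschildt's theorem follows: *$X\cap S$ is semilinear if and only if the partition has no irreducible part.* The "if" direction is clear.

Conversely, let $C$ be a cell from Step 2 with $J\ne\emptyset$, and suppose that $X\cap C$ is semilinear. Then $C\setminus X$ is a finite union of linear sets with periods in $Q$. By (2), none of them contains a ray with direction in $Q^\circ$. So the sum of the periods of each lies outside $Q^\circ$, which means that some coordinate $t_i$ is constant on it. If $N$ exceeds all these constants, then $c+N(q_1+\dots+q_d)+Q\subseteq X$. Hence $X\cap C$ is reducible.
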